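\documentclass[oneside,article]{memoir}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\counterwithout{section}{chapter}
\setlist[enumerate]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cxl}{\mathsf{Cxl}}
\newcommand{\Cxlr}{\mathsf{Cxl}^{\mathrm{rep}}_\kappa}
\newcommand{\Rep}{\mathsf{Rep}_\kappa}
\newcommand{\Lex}{\mathsf{Lex}}
\newcommand{\LCC}{\mathsf{LCC}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tyr}{\mathrm{Ty}^{\mathrm{rep}}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ev}{\mathrm{ev}}
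\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\sPSh}{\mathrm{sPSh}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}

\title{Internal Languages of $\kappa$-Complete $(\infty,1)$-categories with Representable Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every regular cardinal $\kappa$, we prove that Martin-L\"of Type Theory with identity types, dependent sums of length less than $\kappa$ and dependent products over a distinguished class of types is the internal language of $\kappa$-complete $(\infty,1)$-categories with a distinguished class of exponentiable maps. It follows that every $\infty$-type theory in the sense of Nguyen and Uemura has a strict internal language.
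\end{abstract}

\section{Introduction}

An internal language theorem identifies the models of a type theory with the higher categories that carry a certain structure. For intensional type theory, such statements were conjectured by Kapulkin and Lumsdaine \cite{KL}. The first was obtained by Kapulkin and Szumi{\l}o \cite[Thm.~9.10]{KS}: comprehension categories with dependent sums and identity types have the homotopy theory of finitely complete $\infty$-categories. Their models are not split, and they left open the passage to contextual categories, which are the algebraic form of syntax. The theorem for contextual categories was proven by Nguyen and Uemura \cite[Thm.~6.2]{NU}.

The locally cartesian closed case was settled by Cherradi \cite{Ch} for non-split models. For contextual categories it was sketched in \cite{NU} and completed by Petrowitsch \cite{Pe}. Univalent universes have been treated by Maruyama \cite{Ma} and Petrowitsch \cite{Pe}, who both assume unboundedly many inaccessible cardinals.

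Each of these results concerns a finitary type theory with either no dependent products or all of them. In the present paper we remove both restrictions. Let $\kappa$ be an infinite regular cardinal. Let $\Rep$ be the $\infty$-category of small $\kappa$-complete $\infty$-categories equipped with a class of exponentiable maps that is closed under composition and base change. Let $\Cxlr$ be the category of contextual categories with identity types, dependent sums of length less than $\kappa$ and extensional dependent products over a distinguished class of types. Omitting dependent products gives $\Lex_\kappa$ and $\Cxl_\kappa$, and allowing all of them gives $\LCC_\kappa$ and $\Cxl^\Pi_\kappa$. Our main result (Theorems~\ref{free} and~\ref{main}) is the following.

\begin{theorem*}
For every infinite regular cardinal $\kappa$, the functor $L$ that localizes a model at its homotopy equivalences induces equivalences of $\infty$-categories
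\[
\Cxl_\kappa[W^{-1}]\simeq\Lex_\kappa,\qquad
\Cxlr[W^{-1}]\simeq\Rep,\qquad
\Cxl^\Pi_\kappa[W^{-1}]\simeq\LCC_\kappa .
\]
It carries the model freely generated by a signature to the $\infty$-category freely generated by the same signature.
\end{theorem*}

For $\kappa=\omega$, the first equivalence is the contextual form of the theorem of Kapulkin and Szumi{\l}o, and the third is a form of the locally cartesian closed case. To our knowledge, the middle equivalence is new for every $\kappa$, and all three are new for $\kappa>\omega$.

The middle equivalence has a special role. The objects of $\mathsf{Rep}_\omega$ are exactly the \emph{$\infty$-type theories} of \cite{NU}, and the corresponding syntax is a logical framework in the style of Uemura \cite{Ue}, with intensional identity types. A relationship between the two was anticipated by Bocquet \cite[Sec.~1]{Bo}. A theorem about this one framework gives internal languages for all $\infty$-type theories at once (Corollary~\ref{universal}).

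\begin{theorem*}
Every $\infty$-type theory $\bT$ is presented by a signature $T$ of the framework. For each such signature, the $\infty$-category of theories over $\bT$ is a localization of the ordinary category of set-valued theories over $T$.
\end{theorem*}

The equations of a signature are expressed by identity types. We do not claim that arbitrary judgmental equations can be replaced by these. Also, we treat only split models.

As in \cite{NU}, the proof reduces to showing that free models remain free after localization. There, this is done using strict universes in model toposes. Instead, we show that every functor $P\to LT$ can be approximated by a strict morphism $N\to T$ along which types and terms lift. If $T$ is free, this morphism has a section, and that suffices for the universal property of $LT$. We build $N$ by combining gluing, as in Shulman \cite{Sh}, with the local universes of Lumsdaine and Warren \cite{LW}. Gluing is possible because the display maps of $T$ are sharp, in the sense of Rezk \cite{Re}, in a model category of presheaves over $T$. Related approximations, built by other means, appear in \cite[Sec.~7]{KS} and \cite[Sec.~3]{Ma}. We fix one Grothendieck universe in order to speak of large categories, and we need no inaccessible cardinals inside it.

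\subsection*{Outline}

In Section~\ref{sec-models} we define the two sides of the equivalence, and in Section~\ref{sec-loc} we construct $L$. Section~\ref{sec-psh} treats presheaves and Section~\ref{sec-glue} treats gluing. These are combined in Section~\ref{sec-approx} to approximate functors by strict morphisms. The main theorem is proven in Section~\ref{sec-equiv} and applied to $\infty$-type theories in Section~\ref{sec-lang}.

\section{Models and $\infty$-categories with representable maps}\label{sec-models}

We begin with notation. We write $\cS$ for the $\infty$-category of spaces, $\cP(C)$ for presheaves of spaces over $C$, and $y$ for Yoneda embeddings. A map of spaces is \emph{surjective} if it is so on $\pi_0$. A morphism $f$ is \emph{exponentiable} if base change $f^*$ has a right adjoint $f_*$, the \emph{pushforward}. Its counit is called \emph{evaluation}.

A \emph{tower} of length $\alpha$ is an inverse system $(X_\beta)_{\beta\le\alpha}$ with $X_\lambda=\lim_{\beta<\lambda}X_\beta$ for all limit ordinals $0<\lambda\le\alpha$. Its \emph{steps} are the maps $X_{\beta+1}\to X_\beta$ and its \emph{composite} is $X_\alpha\to X_0$. The \emph{gap maps} of a morphism of towers $X\to Y$ are the maps $X_{\beta+1}\to X_\beta\times_{Y_\beta}Y_{\beta+1}$. We will often use that $X_\alpha\to X_0\times_{Y_0}Y_\alpha$ is the composite of the tower $(X_\beta\times_{Y_\beta}Y_\alpha)$, whose steps are base changes of the gap maps.

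\begin{definition}
An object of $\Rep$ is a small $\infty$-category with $\kappa$-small limits and a class of exponentiable morphisms, called \emph{representable maps}, which contains the equivalences and is closed under composition and base change. A morphism of $\Rep$ is a functor preserving $\kappa$-small limits, representable maps and pushforwards along them.

The full subcategory where all maps are representable is $\LCC_\kappa$. The $\infty$-category of small $\infty$-categories with $\kappa$-small limits and functors preserving them is $\Lex_\kappa$.
\end{definition}

All three have finite limits, which are computed on underlying $\infty$-categories. In a pullback, the limits, representable maps and pushforwards are given componentwise.

A \emph{category with attributes} is a category with a terminal object $1$, a presheaf $\Ty$ of \emph{types}, and a \emph{display map} $\Gamma.A\to\Gamma$ for each $A\in\Ty(\Gamma)$. For $\sigma\colon\Delta\to\Gamma$, the display map of $A[\sigma]$ is exhibited as a pullback of that of $A$, functorially in $\sigma$. Objects are called \emph{contexts}. The \emph{terms} $\Tm(\Gamma,A)$ are the sections of the display map.

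\begin{definition}\label{model}
A \emph{model} is a category with attributes equipped with a subpresheaf $\Tyr\subseteq\Ty$ of \emph{representable types} and with the following operations, all strictly stable under substitution.
\begin{enumerate}[label=(M\arabic*)]
\item A type $\mathbf 1$ with $\Gamma.\mathbf 1\cong\Gamma$, and types $\Sigma(A,B)$ with $\Gamma.\Sigma(A,B)\cong\Gamma.A.B$ over $\Gamma$. The type $\mathbf 1$ is representable, and so is $\Sigma(A,B)$ if $A$ and $B$ are.
\item Types $\Id_A$ over $\Gamma.A.A$, maps $\refl\colon\Gamma.A\to\Gamma.A.A.\Id_A$ over the diagonal, and an eliminator $\mathsf J$. Given a finite list of types $\Delta$ and a type $C$ over $\Gamma.A.A.\Id_A.\Delta$, the eliminator extends each term of the restriction of $C$ to $\Gamma.A.\Delta[\refl]$ to a term of $C$.
\item For $A\in\Tyr(\Gamma)$ and $B\in\Ty(\Gamma.A)$, a type $\Pi(A,B)$ and a map $\ev\colon\Gamma.\Pi(A,B).A\to\Gamma.A.B$ over $\Gamma.A$ that induces a bijection $\Tm(\Gamma,\Pi(A,B))\to\Tm(\Gamma.A,B)$.
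\item For each limit ordinal $0<\alpha<\kappa$ and each telescope $(A_\beta)_{\beta<\alpha}$ over $\Gamma$, a type $S_\alpha$ and compatible maps $\Gamma.S_\alpha\to\Gamma.S_\beta$ over $\Gamma$ that induce a bijection $\Tm(\Gamma,S_\alpha)\to\lim_{\beta<\alpha}\Tm(\Gamma,S_\beta)$. Here a \emph{telescope} consists of types $A_\beta\in\Ty(\Gamma.S_\beta)$, where $S_0=\mathbf 1$, $S_{\beta+1}=\Sigma(S_\beta,A_\beta)$, and $S_\beta$ for a limit $\beta$ is given by the operation for $\beta$.
\item An operation turning a contraction of $B$ into a contraction of $\Pi(A,B)$, and operations turning contractions of all $A_\beta$ into a contraction of $S_\alpha$. Here a \emph{contraction} of $A$ is a term $c$ of $A$ together with a term of $\Id_A(c,x)$ in context $\Gamma,x:A$.
\end{enumerate}
A model is \emph{contextual} if every context is uniquely of the form $1.A_1.\cdots.A_n$. Small contextual models and maps preserving all the structure strictly form the category $\Cxlr$. Requiring $\Tyr=\Ty$ gives $\Cxl^\Pi_\kappa$. Deleting representable types and $\Pi$ gives $\Cxl_\kappa$.
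\end{definition}

By stability under substitution, (M3) says that $\Gamma.\Pi(A,B)$ is a pushforward and (M4) says that $\Gamma.S_\alpha=\lim\Gamma.S_\beta$. The first part of (M5) is function extensionality in Voevodsky's weak form. For $\kappa=\omega$, (M4) is void.

Contextual models are essentially algebraic, with operations of arity less than $\kappa$. Hence the three categories are locally presentable, and their $\kappa$-filtered colimits are computed on underlying sets.

We give all proofs for $\Cxlr$ and $\Rep$. They apply to $\Cxl^\Pi_\kappa$ on taking all types and maps to be representable, and to $\Cxl_\kappa$ on omitting every mention of representability and pushforwards.

We close the section with three standard facts. We write $\Sec(f)$ for the space of sections of $f$.

\begin{lemma}\label{spaces}\leavevmode
\begin{enumerate}
\item Consider a class of surjective maps of spaces. Suppose that for each member $f$, any two components of its domain contain points such that the map induced by $f$ on the space of paths between them is equivalent to a member. Then all members are equivalences.
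\item Let $X\to Y$ be a morphism of towers of spaces of length $\alpha$. If $X_0\to Y_0$ and all gap maps are surjective, then so is $X_\alpha\to Y_\alpha$.
\item Let $F$ be a left exact functor between finitely complete $\infty$-categories. If all maps $\Sec(f)\to\Sec(Ff)$ are surjective, then $F$ is fully faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), all members are $n$-connected by induction on $n$. In (2), present $X\to Y$ by a Reedy fibration of Reedy fibrant diagrams of simplicial sets. Its relative matching maps are surjective Kan fibrations, so vertices lift by transfinite induction. In (3), the space of paths between two sections $s,t$ of $f\colon b\to a$ is the space of sections of the pullback $a\times_b a\to a$ of $s$ and $t$. So (1) applies, and $\Map(a,b)=\Sec(a\times b\to a)$.
\end{proof}

\section{Localization of a model}\label{sec-loc}

In this section we construct the functor $L$. Let $T$ be a small contextual model. A \emph{fibration} in $T$ is a map isomorphic over its codomain to a display map. These make $T$ a tribe \cite[Prop.~9.7]{KS}, by the work of Gambino and Garner \cite{GG}. Hence $T$ is a fibration category whose weak equivalences are the homotopy equivalences, and its acyclic fibrations have sections \cite[Thm.~2.17, Lem.~2.18]{KS}. Let $\gamma\colon T\to LT$ be the $\infty$-categorical localization. We often suppress $\gamma$, and we write $\Sec(\Gamma,A)$ for the space of sections of $\Gamma.A\to\Gamma$ in $LT$.

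We use the following facts from \cite[Sec.~7.5 and Cor.~7.6.13]{Ci}.
\begin{enumerate}[label=(L\arabic*)]
\item The localization of a fibration category has finite limits. The localization functor preserves the terminal object and pullbacks along fibrations, and every pullback is equivalent to the image of such a one.
\item For each context $\Gamma$, the functor $T/\Gamma\to LT/\Gamma$ is a localization. So is its restriction to the fibration category $T(\Gamma)$ of fibrations over $\Gamma$.
\end{enumerate}
A morphism in the homotopy category of $T(\Gamma)$ is a fraction whose denominator is an acyclic fibration, and the latter has a section. This gives:
\begin{enumerate}[label=(L\arabic*),start=3]
\item Every object of $LT/\Gamma$ is equivalent to a display map, and $\Tm(\Gamma,A)\to\Sec(\Gamma,A)$ is surjective. In particular, every morphism of $LT$ comes from $T$.
\end{enumerate}
Since $\refl$ is a weak equivalence, the display map of $\Id_A$ becomes the diagonal in $LT$. Together with (L3), this shows that a display map is acyclic exactly when its type has a contraction.

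By transfinite induction, a tower of fibrations of length less than $\kappa$ is isomorphic to the tower $(\Gamma.S_\beta)$ of a telescope. So by (M4) and (M5), the limits needed to form such towers exist, their composites are fibrations, and these are acyclic if all steps are.

\begin{lemma}\label{towers}
The functor $\gamma$ carries towers of fibrations of length less than $\kappa$ to towers.
\end{lemma}

\begin{proof}
We argue by induction on the length $\alpha$, which we may assume to be a limit ordinal. We must show that $\Map(\Delta,X_\alpha)\to\lim_{\beta<\alpha}\Map(\Delta,X_\beta)$ is an equivalence. Take fibers over a map $\Delta\to X_0$ and pull the tower back along it. It then suffices to show, for every tower $X$, that
\[
\theta_X\colon\Sec(X_\alpha\to X_0)\longrightarrow\lim_{\beta<\alpha}\Sec(X_\beta\to X_0)
\]
is an equivalence. The sets of strict sections form a tower, which maps to the tower of spaces of sections with the target of $\theta_X$ at the top. The gap maps are surjective by (L3). Hence $\theta_X$ is surjective by Lemma~\ref{spaces}(2).

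Next, we factor the diagonal as $X\to P\to X\times_{X_0}X$, where $P$ is a tower with $P_0=X_0$. We obtain $P_{\beta+1}$ by factoring
\[
X_{\beta+1}\longrightarrow P_\beta\times_{X_\beta\times_{X_0}X_\beta}(X_{\beta+1}\times_{X_0}X_{\beta+1})
\]
as a weak equivalence followed by a fibration. Then each $P_\beta\to X_\beta\times_{X_0}X_\beta$ is a fibration. Moreover, each first projection $P_\beta\to X_\beta$ is an acyclic fibration. Indeed, by induction and 2-out-of-3, the gap maps of $P\to X$ below $\beta$ are acyclic fibrations, and $P_\beta\to X_\beta$ is the composite of a tower of their base changes.

Thus $P_\beta$ is a path object for $X_\beta$ over $X_0$ for all $\beta\le\alpha$. Given strict sections $s,t$ of $X_\alpha$, the pullback $Y$ of $P$ along $(s,t)$ is a tower of fibrations. The map induced by $\theta_X$ on paths from $s$ to $t$ is $\theta_Y$. Now Lemma~\ref{spaces}(1) applies.
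\end{proof}

Call a morphism of $LT$ \emph{representable} if it is equivalent over its codomain to the display map of a representable type.

\begin{definition}
An \emph{interpretation} of a contextual model in $C\in\Rep$ is a functor to $C$ which inverts the maps $\refl$ and preserves the terminal object, pullbacks of display maps and the limits of (M4). It must also carry display maps of representable types to representable maps, and the maps $\ev$ to evaluation maps of pushforwards.
\end{definition}

\begin{proposition}\label{L}
The $\infty$-category $LT$ is an object of $\Rep$ and $\gamma$ is an interpretation. Every interpretation of $T$ in $C$ induces a morphism $LT\to C$ of $\Rep$. In particular, we obtain a functor $L\colon\Cxlr\to\Rep$.
\end{proposition}

\begin{proof}
The product of a $\kappa$-small family $(Y_\beta)$ of contexts is the top of a tower with $X_0=1$ and $X_{\beta+1}=X_\beta\times Y_\beta$. By (L1) and Lemma~\ref{towers}, $LT$ has these products, and hence all $\kappa$-small limits. Representable maps are closed under base change and composition by (L3) and (M1).

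For pushforwards we follow Kapulkin \cite{Ka}. Let $p\colon\Gamma.A\to\Gamma$ with $A$ representable. By (M3), $p^*\colon T(\Gamma)\to T(\Gamma.A)$ has a right adjoint $p_*$. It carries the display map of a type $C$ over $\Gamma.A.B$ to a map isomorphic to the display map of $\Pi(A,C[\ev])$ over $\Gamma.\Pi(A,B)$. By (M5), it therefore preserves acyclic fibrations, and by Ken Brown's lemma it preserves weak equivalences. So the adjunction descends to the localizations together with its unit and counit. By (L1) and (L2), the descended left adjoint is base change along $p$.

An interpretation identifies homotopic maps in the homotopy category of $C$, so it factors through $LT$. We have seen that every pullback, $\kappa$-small product and pushforward along a representable map in $LT$ comes from the structure of $T$. The induced functor therefore preserves them.
\end{proof}

A \emph{weak equivalence} of models is a morphism inverted by $L$. We write $W$ for the class of these. The next lemma describes them by lifting properties, as in \cite{KL}.

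\begin{lemma}\label{criterion}
A morphism $F\colon LT\to C$ of $\Rep$ is an equivalence if and only if the following hold for every context $\Gamma$.
\begin{enumerate}
\item Every map to $F\Gamma$ is equivalent over $F\Gamma$ to the image of the display map of a type, which can be chosen representable if the map is.
\item Every section of $F(\Gamma.A)\to F\Gamma$ is homotopic to the image of a term.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions are necessary by (L3). Conversely, (2) and Lemma~\ref{spaces}(3) show that $F$ is fully faithful. Then (1) shows that it is essentially surjective and reflects representable maps.
\end{proof}

\section{Presheaves and sharp maps}\label{sec-psh}

Throughout this section we fix a small contextual model $T$ and a morphism $\varphi\colon P\to LT$ of $\Rep$. We construct two right proper model categories, one containing $T$ strictly and the other containing $P$ up to homotopy.

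The functor $\gamma^*\colon\cP(LT)\to\cP(T)$ is fully faithful. Its image consists of the presheaves that invert weak equivalences.

\begin{lemma}\label{gamma-pi}
The functor $\gamma^*$ preserves pushforwards.
\end{lemma}

\begin{proof}
Let $f\colon Y\to X$ and $Z\to Y$ be maps in $\cP(LT)$ and let $x\in X(\Gamma)$. The fiber of $(f_*Z)(\Gamma)$ over $x$ is the space of sections of the base change $Z_x\to Y_x$, taken in $\cP(LT)/y\Gamma\simeq\cP(LT/\Gamma)$. The corresponding fiber of $(\gamma^*f)_*\gamma^*Z$ is the space of sections of its restriction to $T/\Gamma$. By (L2), this restriction is fully faithful.
\end{proof}

Choose a small simplicial category $\mathbb P$ presenting $P$ and a simplicial functor $H\colon\mathbb P\to\sPSh(T)$ presenting $\gamma^*y\varphi$ \cite[Prop.~4.2.4.4]{Lu}. Let $\bK$ be the simplicial category containing $T$ and $\mathbb P$ as disjoint full subcategories, with
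\[
\bK(\Gamma,c)=H(c)(\Gamma),\qquad\bK(c,\Gamma)=\varnothing\qquad(\Gamma\in T,\ c\in\mathbb P).
\]
Let $K$ be the associated $\infty$-category. Since $T$ is a sieve in $\bK$, the restriction $r\colon\sPSh(\bK)\to\sPSh(T)$ is base change along a subterminal object. Hence it preserves limits and pushforwards, and its left adjoint is extension by $\varnothing$. The same holds for $r\colon\cP(K)\to\cP(T)$.

Let $\cE$ and $\cF$ be the left Bousfield localizations of the injective model structures on $\sPSh(\bK)$ and $\sPSh(T)$ at the maps $yw$, where $w$ is a weak equivalence of $T$. Their underlying categories are toposes and their cofibrations are the monomorphisms. The functor $r\colon\cE\to\cF$ is right Quillen. The model category $\cF$ presents $\cP(LT)$, and we write $\ell\colon\cF\to\cP(LT)$ for the localization functor, which is induced by $\gamma_!$.

The next lemma is an instance of the relation between right properness and pushforwards studied by Gepner and Kock \cite{GK}.

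\begin{lemma}\label{proper}
The model categories $\cE$ and $\cF$ are right proper.
\end{lemma}

\begin{proof}
By Lemma~\ref{gamma-pi}, local objects of $\cP(T)$ are closed under pushforwards. So are those of $\cP(K)$, since locality is detected by $r$. Let $f\colon Y\to X$ be a fibration between fibrant objects and let $U\to X$ be a weak equivalence. The strict pullback $U\times_XY$ is a homotopy pullback in the injective model structure. For a local object $Z$ we therefore have
\[
\Map(U\times_XY,Z)\simeq\Map_{/X}(U,f_*(Y\times Z))\simeq\Map_{/X}(X,f_*(Y\times Z))\simeq\Map(Y,Z).
\]
So $U\times_XY\to Y$ is a weak equivalence.

Now let $Y\to X$ be any fibration. Choose a fibrant replacement $X\to X'$ and factor $Y\to X'$ as a weak equivalence followed by a fibration $Y'\to X'$. By the first case, $Y\to X\times_{X'}Y'$ is a weak equivalence between fibrations over $X$. It remains one after base change to $U$. Applying the first case to $U\to X'$ finishes the proof.
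\end{proof}

\begin{lemma}\label{h}
The composite $h\colon P\to K\to\cP(K)$ is fully faithful, takes local values and satisfies $rh\simeq\gamma^*y\varphi$. It preserves $\kappa$-small limits and pushforwards along representable maps.
\end{lemma}

\begin{proof}
The first sentence holds by construction. We check the second by evaluating at objects of $K$. At objects of $T$ it holds because $\varphi$, $y$ and $\gamma^*$ preserve the structure in question. At $c\in P$ the claim about limits is clear. For a representable $f\colon a\to b$, a map $g$ into $a$ and a map $c\to b$, we have
\[
\Map_{/hb}(hc,(hf)_*hg)\simeq\Map_{/ha}(h(c\times_ba),hg)\simeq\Map_{/b}(c,f_*g).\qedhere
\]
\end{proof}

A map in a right proper model category is \emph{sharp} if base change along any of its base changes preserves weak equivalences. Equivalently, every strict pullback along it is a homotopy pullback \cite[Sec.~2]{Re}. Fibrations are sharp, and sharp maps are closed under composition and base change. A weak equivalence between objects that are sharp over a base remains a weak equivalence after any base change.

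Let $\Tm\to\Ty$ be the map of presheaves over $T$ that sends a term to its type. For a presheaf of sets $D$ and $A\colon D\to\Ty$, put $D.A=D\times_\Ty\Tm$. Then $(y\Gamma).A\cong y(\Gamma.A)$. A type over $D$ is a compatible family of types over the elements of $D$, and the same holds for terms. Applying the operations of $T$ elementwise thus makes the category $\PSh(T)$ a large model. We regard it as a subcategory of $\cF$.

\begin{lemma}\label{sharp}
The display maps of $\PSh(T)$ are sharp in $\cF$, and its maps $\refl$ are weak equivalences.
\end{lemma}

\begin{proof}
It suffices to show that $\Tm\to\Ty$ is sharp. Since $\Ty$ is discrete, every strict pullback $X\times_\Ty\Tm$ is a pullback in $\cP(T)$. So we must show that
\[
\gamma_!(X\times_\Ty\Tm)\longrightarrow\gamma_!X\times_{\gamma_!\Ty}\gamma_!\Tm
\]
is an equivalence for all $X\in\cP(T)/\Ty$. Both sides preserve colimits in $X$, so we may take $X=y\Gamma$.

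The map $\gamma_!\Tm\to\gamma_!\Ty$ is the colimit of the maps $y\gamma(\Gamma.A)\to y\gamma\Gamma$ over the category of elements of $\Ty$. These form a cartesian transformation by (L1). By descent \cite[Thm.~6.1.3.9]{Lu}, each of them is a base change of the colimit, as required.

Similarly, $D.A\to D.A.A.\Id_A$ is a colimit in $\cP(T)$, over the category of elements of $D$, of maps $y(\refl)$. Hence $\gamma_!$ inverts it.
\end{proof}

\section{Gluing of models}\label{sec-glue}

We now construct split models by gluing. Strict stability is obtained by the method of \cite{LW}: each operation is defined on generic inputs and extended by substitution.

\begin{definition}
A large category with attributes, equipped with $\Tyr\subseteq\Ty$, \emph{has generic types} if its underlying category is a topos with small limits and both $\Ty$ and $\Tyr$ are (possibly large) coproducts of presheaves of the form $\mathrm{Hom}(-,V)$.
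\end{definition}

The terminal model and $\PSh(T)$ have generic types. So does a product of two models that have them.

Each operation of Definition~\ref{model} takes as \emph{input} a well-ordered list of types, representable types and terms. Each entry lives in an extension of the base context formed from earlier entries by earlier operations. For $\mathsf J$, we treat each length of $\Delta$ as a separate operation.

\begin{lemma}\label{generic}
In the presence of generic types and of the earlier operations, the presheaf of inputs of an operation is a coproduct of presheaves of the form $\mathrm{Hom}(-,\Theta)$.
\end{lemma}

\begin{proof}
We induct on the length of the list, starting from $\mathrm{Hom}(-,1)$. Consider a summand $\mathrm{Hom}(-,\Theta)$, and let $p\colon\Xi\to\Theta$ be the context of the next entry. If that entry is a type and $\Ty=\coprod_i\mathrm{Hom}(-,V_i)$, the summand is replaced by the summands represented by $p_*(\Xi\times V_i)$. Representable types are treated in the same way. If the entry is a term of $B$, the summand is replaced by the one represented by $p_*(\Xi.B)$. At a limit stage, the summands correspond to compatible sequences of earlier summands, and they are represented by the limits of the representing objects.
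\end{proof}

Let $\bA$ be a model with generic types. Let $\cM$ be a right proper model category whose underlying category is a topos and whose cofibrations are the monomorphisms. Let $\Phi\colon\bA\to\cM$ preserve small limits, carry display maps to sharp maps and carry the maps $\refl$ to weak equivalences.

Let $\bG$ be the category of pairs $(\Gamma,Z\to\Phi\Gamma)$. It is a topos \cite{Wr}, and its small limits are computed componentwise. The \emph{predicate} of a morphism $(\Gamma',Z')\to(\Gamma,Z)$ is the map $Z'\to Z\times_{\Phi\Gamma}\Phi\Gamma'$.

A \emph{type} over $(\Gamma,Z)$ is a triple $\hat A=(A,\pi,\chi)$, where $A\in\Ty(\Gamma)$, $\pi\colon E\to V$ is a fibration in $\cM$, and $\chi\colon Z\times_{\Phi\Gamma}\Phi(\Gamma.A)\to V$. It is \emph{representable} if $A$ is. Substitution acts on $\chi$ by precomposition, and the extended context is $(\Gamma.A,\chi^*E)$. This makes $\bG$ a category with attributes. We note two properties.
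\begin{enumerate}[label=(G\arabic*)]
\item The predicate of a display map is a fibration, so its second component is sharp.
\item Every morphism that lies over the display map of $A$ and whose predicate is a fibration is isomorphic to the display map of a type over $A$. Indeed, take $\pi$ to be the predicate and $\chi=\id$.
\end{enumerate}

\begin{theorem}\label{gluing}
The category with attributes $\bG$ can be made into a model with generic types such that the projection $\bG\to\bA$ preserves all the structure strictly and the second components of the maps $\refl$ are acyclic cofibrations.
\end{theorem}

\begin{proof}
Let $\mathrm{Hom}(-,V_i)$ be a summand of the types (or representable types) of $\bA$, with generic display map $p\colon E_i\to V_i$. For a fixed $\pi\colon E\to V$, the types $(A,\pi,\chi)$ with $A$ in this summand are represented by $(V_i,(\Phi p)_*(\Phi E_i\times V))$. So $\bG$ has generic types.

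By Lemma~\ref{generic}, it now suffices to find, for any given input, an output that lies over the output prescribed in $\bA$. We choose such outputs for the generic inputs and extend by substitution. The resulting operation is stable and commutes with the projection. The conditions on outputs are preserved by substitution, since $\bG$ is locally cartesian closed. Below, the base context is $(\Gamma,Z)$, and $Z_1$ and $Z_2$ are the second components of its extensions by $\hat A$ and then by $\hat B$.

\emph{Sums.} The predicate of an identity is an isomorphism. The predicate of the composite of two display maps, or of a tower of them, is the composite of a tower of base changes of their predicates. It is therefore a fibration, and (G2) gives (M1) and (M4).

\emph{Products.} Put $U=Z\times_{\Phi\Gamma}\Phi(\Gamma.\Pi(A,B))$ and let $m\colon U\times_ZZ_1\to U$ be the projection. Evaluation in $\bA$ gives a map
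\[
\ev\colon U\times_ZZ_1\longrightarrow Z_1\times_{\Phi(\Gamma.A)}\Phi(\Gamma.A.B).
\]
By the universal property of $m_*$, the object $(\Gamma.\Pi(A,B),m_*\ev^*Z_2)$ is the required pushforward in $\bG$. The map $m$ is sharp, so $m^*$ preserves monomorphisms and weak equivalences. Hence $m_*$ preserves fibrations and acyclic fibrations, and (G2) gives (M3).

\emph{Identity types.} Factor the map induced by the diagonal and $\Phi(\refl)$ as an acyclic cofibration followed by a fibration:
\[
Z_1\longrightarrow Z_\Id\longrightarrow Q=(Z_1\times_ZZ_1)\times_{\Phi(\Gamma.A.A)}\Phi(\Gamma.A.A.\Id_A).
\]
By (G2) this defines $\Id_{\hat A}$ and $\refl$. Both $Z_1$ and $Z_\Id$ are sharp over $Z$. So the first map remains an acyclic cofibration after every substitution. It also remains one after base change along display maps, which are sharp.

Thus an input for $\mathsf J$ involves a morphism $(\Gamma',Z')\to(\Gamma'',Z'')$ with $Z'\to Z''$ an acyclic cofibration, a type $(\Gamma''.C,Z_C)\to(\Gamma'',Z'')$, and a term $(d,\hat d)$ of its restriction. The computation rule in $\bA$ makes the square
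\[
\begin{array}{ccc}
Z'&\xrightarrow{\quad\hat d\quad}&Z_C\\
\downarrow&&\downarrow\\
Z''&\xrightarrow{(\id,\,\Phi\mathsf J(d))}&Z''\times_{\Phi\Gamma''}\Phi(\Gamma''.C)
\end{array}
\]
commute. A diagonal filler is the required output.

\emph{Contractions.} Call a type \emph{neutral} if its predicate is an acyclic fibration. We make two claims.

First, a type $\hat A$ with a contraction is neutral. The functors $(\Gamma,Z)\mapsto Z$ and $(\Gamma,Z)\mapsto\Phi\Gamma$ to the homotopy category of $\cM$ invert $\refl$. So they identify homotopic maps and invert the display map of $\hat A$. Since $\Phi(\Gamma.A)\to\Phi\Gamma$ is also sharp, its base change to $Z$ is a weak equivalence. The claim follows by 2-out-of-3.

Second, if $\hat A$ is neutral, then every contraction of $A$ lifts to one of $\hat A$. Terms lift to neutral types because all objects of $\cM$ are cofibrant. So it suffices to see that $\Id_{\hat A}$ is neutral. In the square
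\[
\begin{array}{ccc}
Z_1&\longrightarrow&Q\\
\downarrow&&\downarrow\\
Z\times_{\Phi\Gamma}\Phi(\Gamma.A)&\longrightarrow&Z\times_{\Phi\Gamma}\Phi(\Gamma.A.A.\Id_A)
\end{array}
\]
the vertical maps are acyclic fibrations. The bottom map is a base change of $\Phi(\refl)$, which is a weak equivalence between sharp objects over $\Phi\Gamma$. Hence $Z_1\to Q$ is a weak equivalence, and so is $Z_\Id\to Q$.

Now take an input for (M5). By the first claim, $\hat B$ is neutral, or all $\hat A_\beta$ are. By the constructions above, $\Pi(\hat A,\hat B)$ is then neutral, or $\hat S_\alpha$ is. By the second claim, the contraction prescribed in $\bA$ lifts.
\end{proof}

\section{Approximating functors by morphisms of models}\label{sec-approx}

This section contains the key step of the proof.

\begin{theorem}\label{approx}
Let $T$ be a small contextual model and $\varphi\colon P\to LT$ a morphism of $\Rep$. There are a large contextual model $N$, a strict morphism $q\colon N\to T$, an interpretation $e\colon N\to P$ and a natural equivalence $\eta\colon\varphi e\simeq\gamma q$ with the following properties for every context $\Theta$ of $N$.
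\begin{enumerate}
\item Let $A$ be a type over $q\Theta$, let $c\to e\Theta$ be a morphism of $P$, and let $u\colon\varphi c\simeq q\Theta.A$ be an equivalence over $\eta_\Theta$. There are a type $\hat A$ over $\Theta$ with $q\hat A=A$ and an equivalence $v\colon e(\Theta.\hat A)\simeq c$ over $e\Theta$ such that $u\circ\varphi v$ is homotopic to $\eta_{\Theta.\hat A}$ over $\eta_\Theta$. If $A$ and $c\to e\Theta$ are representable, then so is $\hat A$.
\item For every type $\hat A$ over $\Theta$, the map
\[
\Tm(\Theta,\hat A)\longrightarrow\Sec\bigl(e(\Theta.\hat A)\to e\Theta\bigr)\times_{\Sec(q\Theta,q\hat A)}\Tm(q\Theta,q\hat A)
\]
induced by $e$, $q$ and $\eta$ is surjective.
\end{enumerate}
\end{theorem}

We keep the notation of Section~\ref{sec-psh} and apply Theorem~\ref{gluing} twice. First, we glue the terminal model along the functor that picks out the terminal object of $\cE$. This gives a model $\bB$ with underlying category $\cE$, whose display maps are, up to isomorphism, the fibrations. All its types are representable.

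Second, we glue along
\[
\Phi\colon\PSh(T)\times\bB\longrightarrow\cF,\qquad\Phi(D,X)=D\times rX .
\]
This functor preserves limits. It carries display maps to sharp maps, by Lemma~\ref{sharp} and because $r$ preserves fibrations. In $\bB$, the map $\refl$ is a section of an acyclic fibration, so $r(\refl)$ is a weak equivalence. Hence $\Phi(\refl)$ is a product of two weak equivalences, each between objects that are sharp over a base. It is a composite of base changes of these, and so a weak equivalence.

We obtain a model $\bG$ whose contexts are triples $(D,X,Z)$ with a map $Z\to D\times rX$. Consider the functors and natural transformations
\begin{equation}\label{span}
\ell rX\longleftarrow\ell Z\longrightarrow\ell D
\end{equation}
from $\bG$ to $\cP(LT)$. All three functors invert $\refl$. They preserve pullbacks of display maps, since the components of display maps are sharp.

Call a context \emph{good} if $D$ is isomorphic to some $y\Gamma$, the object $X$ is fibrant and equivalent to some $hc$, and both maps in \eqref{span} are equivalences. The terminal context is good. A type over a good context is \emph{good} if the extended context is. A good type is \emph{admissible} if its component in $\PSh(T)$ is representable and its display map in $\cE$ is equivalent to the image under $h$ of a representable map.

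\begin{lemma}\label{good}
Good types and admissible types are stable under substitution along maps of good contexts and are closed under (M1). Good types are closed under identity types and (M4). If $\hat A$ is admissible and $\hat B$ is good, then $\Pi(\hat A,\hat B)$ is good.
\end{lemma}

\begin{proof}
Stability holds because $h$ is fully faithful and left exact and the functors in \eqref{span} preserve pullbacks of display maps. Closure under (M1) is clear. Closure under identity types holds because all the functors involved invert $\refl$.

Let $(D',X',Z')\to(D,X,Z)$ be the display map of a good type. Then
\begin{equation}\label{acyclic}
Z'\longrightarrow Z\times_DD'\quad\text{is an acyclic fibration.}
\end{equation}
Indeed, it is the predicate followed by a base change of $rX'\to rX$. It is a weak equivalence by 2-out-of-3, since $D'\to D$ is sharp.

Consider the tower $(D_\beta,X_\beta,Z_\beta)_{\beta\le\alpha}$ of a telescope, with all terms below the limit ordinal $\alpha$ good. By \eqref{acyclic}, $Z_\alpha\to Z_0\times_{D_0}D_\alpha$ is an acyclic fibration. Hence $\ell Z_\alpha\simeq\ell D_\alpha$. The functor $\ell D$ preserves this limit by Lemma~\ref{towers}, and therefore so does $\ell Z$. The functor $\ell rX$ preserves it because $(rX_\beta)$ is a tower of fibrations between fibrant objects. It follows that $\ell Z_\alpha\simeq\ell rX_\alpha$. Finally, $X_\alpha$ is in the image of $h$ by Lemma~\ref{h}.

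It remains to treat products. Let $\Theta=(D,X,Z)$. Let the subscripts $1$, $2$, $3$ refer to $\Theta.\hat A$, $\Theta.\hat A.\hat B$ and $\Theta.\Pi(\hat A,\hat B)$. The object $X_3$ is a pushforward along a fibration between fibrant objects. So it is also the pushforward in $\cP(K)$, and it lies in the image of $h$ by Lemma~\ref{h}.

We show next that $Z_3\to D_3$ is a weak equivalence. Put
\[
U=Z\times_DD_3,\qquad U'=U\times_{rX}rX_1,\qquad U''=U\times_ZZ_1 .
\]
The projections $m'\colon U'\to U$ and $m''\colon U''\to U$ are sharp. The map $w\colon U''\to U'$ is a weak equivalence. Indeed, it is a base change of $Z_1\to Z\times_{rX}rX_1$, which is a weak equivalence between sharp objects over $Z$.

Let $E\to U'$ be the base change of the fibration $rX_2\to rX_1$. Let $F\to U''$ be the base change of $Z_2\to Z_1\times_{D_1}D_2$ along the map given by evaluation in $\PSh(T)$. It is an acyclic fibration by \eqref{acyclic}. The predicate of $\hat B$ induces a fibration $F\to w^*E$. Since $r$ preserves pushforwards, $m'_*E=Z\times_{D\times rX}(D_3\times rX_3)$. The construction of products in Theorem~\ref{gluing} then gives a pullback
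\[
\begin{array}{ccc}
Z_3&\longrightarrow&m''_*F\\
\downarrow&&\downarrow\\
m'_*E&\longrightarrow&m''_*w^*E .
\end{array}
\]
The right map is a fibration. The bottom map is the value at the fibrant object $E$ of the mate of $(-)\times_UU''\to(-)\times_UU'$. This is a natural weak equivalence between left Quillen functors $\cF/U\to\cF/U'$, so the bottom map is a weak equivalence \cite[Cor.~1.4.4]{Ho}. By right properness, so is the top map. Moreover, $m''_*F\to U$ is an acyclic fibration, and $U\to D_3$ is a weak equivalence by sharpness. Hence $Z_3\to D_3$ is a weak equivalence.

Finally, consider the evaluation map of $\Pi(\hat A,\hat B)$. The functor $\ell D$ carries it to the evaluation map of a pushforward, by Proposition~\ref{L} and because the Yoneda embedding preserves pushforwards. By what we have just shown, $\ell Z$ does too. So does $\ell rX$, by Lemma~\ref{gamma-pi}. The map $\ell Z\to\ell rX$ is an equivalence at $\Theta$, $\Theta.\hat A$ and $\Theta.\hat A.\hat B$, and hence also at the pushforward.
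\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Let the contexts of $N$ be the finite lists of good types starting from the terminal context, with morphisms taken in $\bG$. Let its representable types be the admissible ones. By Lemma~\ref{good}, $N$ is a contextual model. The projection to $\PSh(T)$ sends such a list to a context of $T$, and this defines $q$.

Since $h$ is fully faithful, the projection to $\cE$ determines $e\colon N\to P$ with $he\simeq X$. This projection inverts $\refl$ and takes the limits and pushforwards of Definition~\ref{model} to those of $\cP(K)$. So $e$ is an interpretation, by Lemma~\ref{h}. We have $\ell rX\simeq y\varphi e$ and $\ell D\simeq y\gamma q$, so \eqref{span} defines $\eta$.

Let $\Theta=(D,X,Z)$. Below we use that, by right properness, the slices of $\cF$ present the slices of $\cP(LT)$.

For (1), choose a fibration $X'\to X$ presenting $hc\to he\Theta$, and regard it as a type of $\bB$. Put
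\[
Y=Z\times_DD.A,\qquad Y'=Z\times_{rX}rX' .
\]
Then $u^{-1}$ gives an equivalence $\ell Y\to\ell Y'$ over $\ell Z$. In $\cF/Z$, the object $Y$ is cofibrant and $Y'$ is fibrant. So this equivalence is represented by a weak equivalence $g\colon Y\to Y'$ over $Z$. Factor $(\id,g)$ as a weak equivalence followed by a fibration:
\[
Y\longrightarrow Z'\longrightarrow Y\times_ZY' .
\]
By (G2), the fibration is the predicate of a type $\hat A$. Both projections from $Z'$ are weak equivalences, so $\hat A$ is good. The equivalence they induce is the inverse of $\ell g$, which is $u$. The last assertion of (1) holds by the definition of admissibility.

For (2), write $\Theta.\hat A=(D.A,X',Z')$ and define $Y$ and $Y'$ as before. A point of the target consists of a term $a$ of $A$, a section $s$ in $P$, and a path from the image of $s$ to $a$. Represent $hs$ by a strict section $a'$ of $X'\to X$.

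Let $S$, $S'$ and $S''$ be the spaces of sections of $\ell Y$, $\ell Y'$ and $\ell Z'$ over $\ell Z$. The equivalence $S'\simeq S$ induced by $\eta$ is given by the span of equivalences $S'\leftarrow S''\to S$. So the given path amounts to a point in the fiber of $S''\to S\times S'$ over $(a,a')$. This is a lift of $(a,a')\colon Z\to Y\times_ZY'$ through $Z'$ in $\cP(LT)$. Since $Z'\to Y\times_ZY'$ is a fibration and $Z$ is cofibrant, the lift is represented by a strict lift $a''$. Then $(a,a',a'')$ is a term of $\hat A$. By the definition of $\eta$, its image lies in the component of the given point.
\end{proof}

\section{Equivalence between models and $\infty$-categories}\label{sec-equiv}

We first show that $L$ preserves free constructions and then deduce that it is a localization.

\begin{definition}
A \emph{cell} over a contextual model $T$ is a new type over a context $\Gamma$, a new representable type over $\Gamma$, or a new term of a type $A\in\Ty(\Gamma)$. A \emph{signature} is a sequence $(T_\beta)_{\beta\le\alpha}$ in which $T_0$ is the initial model, $T_{\beta+1}$ is obtained by freely adjoining a cell to $T_\beta$, and $T_\lambda=\colim_{\beta<\lambda}T_\beta$ for limit $\lambda$. We also use the word for the model $T_\alpha$.

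Given $F\colon LT\to C$, the space of \emph{$F$-values} of a cell is, in the three cases, the core of $C/F\Gamma$, its subspace of representable maps, and $\Sec(F(\Gamma.A)\to F\Gamma)$.
\end{definition}

Adjoining a cell is a pushout of one of a set $I$ of maps between free models. There is one such map for each kind of cell and each length of $\Gamma$, as in \cite{KL}. Thus signatures are the $I$-cell complexes.

\begin{theorem}\label{free}
Let $(T_\beta)_{\beta\le\alpha}$ be a signature and let $T=T_\alpha$.
\begin{enumerate}
\item If $\alpha=0$, then $LT$ is initial in $\Rep$.
\item If $\alpha=\beta+1$, then evaluation at the last cell identifies the fiber of $\Map(LT,C)\to\Map(LT_\beta,C)$ over any $F$ with the space of $F$-values of that cell.
\item If $\alpha$ is a limit ordinal, then $LT=\colim_{\beta<\alpha}LT_\beta$ in $\Rep$.
\end{enumerate}
\end{theorem}

\begin{proof}
We argue by induction on $\alpha$. Define $G\colon\Rep\to\cS$ by letting $G(C)$ be, in the three cases, a point, the space of pairs of $F\colon LT_\beta\to C$ and an $F$-value, and $\lim_{\beta<\alpha}\Map(LT_\beta,C)$. There is a canonical point $\xi\in G(LT)$. We must show that $(LT,\xi)$ is initial in the $\infty$-category of elements of $G$. The functor $G$ preserves finite limits, so this $\infty$-category has finite limits.

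In a finitely complete $\infty$-category, an object $x$ is initial as soon as every morphism to $x$ has a section. Indeed, a section of $x\times z\to x$ gives a map $x\to z$. For $n\ge0$, a map $S^n\to\Map(x,z)$ corresponds to $x\to z^{S^n}$, and a section of the base change of $z\to z^{S^n}$ makes it homotopic to a constant map.

A morphism to $(LT,\xi)$ consists of $\varphi\colon P\to LT$ and a point $j$ in the fiber $J_\alpha$ of $G(P)\to G(LT)$ over $\xi$. Let $\iota_\beta\colon T_\beta\to T$ be the canonical map. For $\beta<\alpha$, let $J_\beta$ be the fiber of $\Map(LT_\beta,P)\to\Map(LT_\beta,LT)$ over $L\iota_\beta$. By the inductive hypothesis and the definition of $G$, the spaces $J_\beta$ for $\beta\le\alpha$ form a tower with $J_0$ contractible. The fiber of $J_{\beta+1}\to J_\beta$ over $F$ is the space of $F$-values of the cell, together with an identification of their image under $\varphi$ with the value of that cell in $LT$.

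Take $N$, $q$, $e$ and $\eta$ from Theorem~\ref{approx}. Let $\Lambda_\beta$ be the set of strict morphisms $s\colon T_\beta\to N$ with $qs=\iota_\beta$. The universal properties of the $T_\beta$ apply to $N$, since it is a $\kappa$-filtered union of small submodels. So the $\Lambda_\beta$ form a tower and $\Lambda_0$ is a point. The fiber of $\Lambda_{\beta+1}\to\Lambda_\beta$ over $s$ is the set of lifts of the cell to $N$.

By Proposition~\ref{L}, the assignment $s\mapsto(es,\eta s)$ defines a morphism of towers $\Lambda\to J$. Its gap maps are surjective, by Theorem~\ref{approx}(1) for types and by Theorem~\ref{approx}(2) for terms. By Lemma~\ref{spaces}(2), $j$ is connected to the image of some $s\in\Lambda_\alpha$. Then $es$ induces $\psi\colon LT\to P$, and $\eta s$ gives $\varphi\psi\simeq\id$. The path to $j$ makes $\psi$ a section in the $\infty$-category of elements.
\end{proof}

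The next lemma is a form of Cisinski's approximation theorem \cite[Sec.~7.6]{Ci}. It is used in the same way in \cite{NU}.

\begin{lemma}\label{cellular}
Let $\cM$ be a locally presentable category with a set of morphisms $I$, and let $\cM_c$ be the full subcategory of $I$-cell complexes. Let $F\colon\cM_c\to\cC$ be a functor to an $\infty$-category such that:
\begin{enumerate}
\item $F$ preserves the initial object and pushouts along relative cell complexes;
\item $F$ inverts the morphisms with the right lifting property with respect to $I$;
\item every morphism $FX\to Y$ is equivalent under $FX$ to the image of a relative cell complex $X\to X'$.
\end{enumerate}
Then $F$ exhibits $\cC$ as the localization of $\cM_c$ at the morphisms it inverts.
\end{lemma}

\begin{proof}
By (1), (2) and the small object argument, $\cM_c$ is a cofibration category, with the relative cell complexes as cofibrations and the morphisms inverted by $F$ as weak equivalences. By (1) and (3), $\cC$ has finite colimits. By the dual of (L1), the localization of $\cM_c$ has finite colimits, and the induced functor $\bar F$ preserves them. It is conservative, since every morphism of the localization is equivalent to one from $\cM_c$. By (3), it is essentially surjective on every coslice, and in particular essentially surjective.

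Let $f\colon a\to b$ be a morphism of the localization and $\rho$ a retraction of $\bar Ff$. Then $\rho$ is equivalent under $\bar Fb$ to the image of some $g\colon b\to c$. By conservativity, $gf$ is an equivalence. So $\rho$ is homotopic to the image of the retraction $(gf)^{-1}g$. The dual of Lemma~\ref{spaces}(3) shows that $\bar F$ is fully faithful.
\end{proof}

\begin{theorem}\label{main}
For every infinite regular cardinal $\kappa$, the functor $L$ induces equivalences
\[
\Cxl_\kappa[W^{-1}]\simeq\Lex_\kappa,\qquad
\Cxlr[W^{-1}]\simeq\Rep,\qquad
\Cxl^\Pi_\kappa[W^{-1}]\simeq\LCC_\kappa .
\]
Moreover, if $T$ is a signature, then every morphism $LT\to C$ is equivalent under $LT$ to the image of an extension of $T$ by cells.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{cellular} to the restriction of $L$ to signatures. A pushout of a relative cell complex is a relative cell complex with the same cells. So condition (1) follows from Theorem~\ref{free} by induction on the cells. A morphism with the right lifting property with respect to $I$ lifts types, representable types and terms strictly. It is inverted by $L$, by (L3) and Lemma~\ref{criterion}. This gives (2).

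For (3), which is the last assertion of the theorem, start from $T^0=T$ and $F^0\colon LT\to C$. We construct extensions $T^i$ and compatible morphisms $F^i\colon LT^i\to C$ for $i\le\kappa$. To form $T^{i+1}$, adjoin one cell for each possible cell over $T^i$ and each component of its space of $F^i$-values. At limit stages, take colimits. By Theorem~\ref{free}, the morphisms extend so that each new cell has the chosen value. Every context and type of $T^\kappa$ comes from an earlier stage. Hence $F^\kappa$ is an equivalence by Lemma~\ref{criterion}.

Finally, the small object argument gives a functor $Q$ from contextual models to signatures and a natural morphism $Q\to\id$ with the right lifting property with respect to $I$. This morphism is a weak equivalence, as above. So the inclusion of signatures into all contextual models induces an equivalence of localizations.
\end{proof}

\section{Application to internal languages}\label{sec-lang}

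We now regard a contextual model $T$ as a presentation of a type theory, as in \cite{Ue,Bo}. Types of $T$ are the judgment forms, representable types are those that may occur as hypotheses, and terms are the rules. A theory over $T$ assigns to each judgment form its set of derivations. For $\kappa=\omega$, homotopy theories of such set-valued functors were studied by Henry \cite{He}. We need an explicit identification for all $\kappa$.

\begin{definition}
For $C\in\Rep$, let $\Th_\infty(C)$ be the $\infty$-category of functors $C\to\cS$ that preserve $\kappa$-small limits. For a small contextual model $T$, let $\Th(T)$ be the category of functors $T\to\mathsf{Set}$ that preserve the terminal object, pullbacks of display maps and the limits of (M4).

For such a functor $X$ and $x\in X(\Gamma)$, write $X(x;A)$ for the fiber of $X(\Gamma.A)\to X(\Gamma)$. For $a,b\in X(x;A)$, write $a\sim b$ if $X((a,b);\Id_A)$ is non-empty. A morphism $f\colon X\to Y$ of $\Th(T)$ is a \emph{weak equivalence} if for all $x$, $A$ and $b\in Y(fx;A)$ there is $a\in X(x;A)$ with $fa\sim b$.
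\end{definition}

For $\kappa=\omega$, $\Th_\infty(C)$ is the $\infty$-category of theories over $C$ in the sense of \cite{NU}.

The category $\Th(T)$ is locally presentable, and its $\kappa$-filtered colimits are pointwise. The functor $\Gamma\mapsto T(\Gamma,-)$ carries the limits in its definition to colimits. Let $I$ now be the set of maps $T(\Gamma,-)\to T(\Gamma.A,-)$. Let $\gamma_!$ denote left Kan extension of space-valued functors along $\gamma$.

\begin{lemma}\label{fat}
Every $I$-cell complex is a $\kappa$-filtered colimit of functors $T(\Delta,-)$. The functor $\gamma_!$ carries cell complexes into $\Th_\infty(LT)$. It preserves the initial object and the pushouts and colimits from which they are built.
\end{lemma}

\begin{proof}
We use the fat small object argument of Lurie and of Makkai, Rosick\'y and Vok\v r\'inek \cite{MRV}. Let $(X_\beta)_{\beta\le\alpha}$ be a cell complex, whose cell $\beta$ has type $A_\beta$ and is attached along $x_\beta\in X_\beta(\Gamma_\beta)$. By recursion we choose $\kappa$-small closed subsets $\sigma_\beta\subseteq\beta$ and elements of $X_{\sigma_\beta}(\Gamma_\beta)$ lifting $x_\beta$. Here $\sigma$ is \emph{closed} if $\sigma_\beta\subseteq\sigma$ for all $\beta\in\sigma$. The complex $X_\sigma$ is built from the cells in $\sigma$, attached along the chosen lifts.

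The choice is possible for the following reason. The $\kappa$-small closed subsets of $\beta$ form a $\kappa$-directed poset with union $\beta$. A map out of $X_\beta$ is a family of elements, one for each cell, where the condition on the element for $\beta'$ involves only those for $\sigma_{\beta'}$. Hence $X_\beta$ is the colimit of the corresponding $X_\sigma$, and this colimit is pointwise.

If $\sigma$ is $\kappa$-small and closed, then $X_\sigma=T(\Delta_\sigma,-)$. Here the $\Delta_{\sigma\cap\beta}$ form, up to repetitions, a tower of length less than $\kappa$, whose step at $\beta\in\sigma$ is a pullback of $\Gamma_\beta.A_\beta\to\Gamma_\beta$. So $X_\beta=\colim_\sigma T(\Delta_{\sigma\cap\beta},-)$, where $\sigma$ ranges over the $\kappa$-small closed subsets of $\alpha$.

It follows that $\gamma_!X_\beta$ is a $\kappa$-filtered colimit of corepresentable functors, and so lies in $\Th_\infty(LT)$. For $Y\in\Th_\infty(LT)$ we get
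\[
\Map(\gamma_!X_\beta,Y)\simeq\lim_\sigma Y(\Delta_{\sigma\cap\beta}).
\]
For $\beta=0$ this is contractible. For limit $\beta$ it is the limit of the earlier terms, by Lemma~\ref{towers}. For a successor step, restrict to the cofinal family of $\sigma$ containing $\beta$ and use (L1).
\end{proof}

\begin{theorem}\label{theories}
For every small contextual model $T$, the localization of $\Th(T)$ at the weak equivalences is equivalent to $\Th_\infty(LT)$. The equivalence is given on cell complexes by $\gamma_!$.
\end{theorem}

\begin{proof}
Let $X$ be a cell complex and $x\in X(\Gamma)$. The map $X(x;A)\to(\gamma_!X)(x;A)$ is surjective. For $X=T(\Delta,-)$ this is (L3), and the property passes to filtered colimits. The space of paths from $a$ to $b$ in the target is $(\gamma_!X)((a,b);\Id_A)$. So $a$ and $b$ are connected there exactly when $a\sim b$.

Now let $f\colon\gamma_!X\to Y$ be a morphism of $\Th_\infty(LT)$. We claim that
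\begin{equation}\label{test}
f\text{ is an equivalence}\iff\text{all maps }X(x;A)\to Y(fx;A)\text{ are surjective.}
\end{equation}
Necessity has just been shown. For sufficiency, apply Lemma~\ref{spaces}(1) to the maps $(\gamma_!X)(x;A)\to Y(fx;A)$, and note that every context is isomorphic to some $1.A$. In particular, $\gamma_!$ inverts exactly the weak equivalences between cell complexes.

We check the hypotheses of Lemma~\ref{cellular}. Condition (1) follows from Lemma~\ref{fat} by induction on cells. A morphism has the right lifting property with respect to $I$ exactly when it is surjective on all sets $X(x;A)$. It is then a weak equivalence, which gives (2). For (3), given $f\colon\gamma_!X\to Y$, attach one cell for each $x$, each $A$ and each component of $Y(fx;A)$. Extend $f$ by Lemma~\ref{fat} and repeat $\kappa$ times. The resulting morphism is an equivalence by \eqref{test}.

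Finally, let $\varepsilon\colon Q\to\id$ be the replacement by cell complexes given by the small object argument. Its components are weak equivalences. It remains to see that $Q$ preserves weak equivalences. Let $f\colon X\to Y$ be one, and let $x\in QX(\Gamma)$ and $b\in QY(Qf(x);A)$. Choose $a\in X(\varepsilon x;A)$ and an element witnessing $fa\sim\varepsilon b$. Lift $a$ to $\tilde a\in QX(x;A)$, and then lift the witness to $QY$. This gives $Qf(\tilde a)\sim b$.
\end{proof}

Combining this with the main theorem, we obtain internal languages in general.

\begin{corollary}\label{universal}
Let $\bT\in\Rep$; for $\kappa=\omega$, this is an arbitrary $\infty$-type theory.
\begin{enumerate}
\item There is a signature $T$ with $LT\simeq\bT$, and every morphism $\bT\to\bT'$ is presented by adding cells to $T$.
\item For every such $T$, the object $\bT$ is freely generated by the cells of $T$, and $\Th_\infty(\bT)$ is the localization of $\Th(T)$ at the weak equivalences.
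\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is the last assertion of Theorem~\ref{main}, applied first to the initial model and then to $T$. Part (2) is Theorem~\ref{free} together with Theorem~\ref{theories}.
\end{proof}

\begin{corollary}
Every presentable $\infty$-category is the localization of $\Th(T)$ at the weak equivalences, for some regular cardinal $\kappa$ and some signature $T$ in $\Cxl_\kappa$.
\end{corollary}

\begin{proof}
A presentable $\infty$-category is of the form $\Th_\infty(C)$, where $C$ is the opposite of its subcategory of $\kappa$-compact objects for a suitable $\kappa$ \cite[Cor.~5.3.5.4, Thm.~5.5.1.1]{Lu}. Apply Corollary~\ref{universal} in the version for $\Lex_\kappa$.
\end{proof}

\begin{thebibliography}{MRV14}

\bibitem[Boc22]{Bo} R.~Bocquet, \emph{External univalence for second-order generalized algebraic theories}, 2022, arXiv:2211.07487.

\bibitem[Che25]{Ch} E.~M.~Cherradi, \emph{Internal languages of locally cartesian closed $(\infty,1)$-categories}, 2025, arXiv:2509.03371.

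\bibitem[Cis19]{Ci} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[GG08]{GG} N.~Gambino and R.~Garner, \emph{The identity type weak factorisation system}, Theoret. Comput. Sci. \textbf{409} (2008).

\bibitem[GK17]{GK} D.~Gepner and J.~Kock, \emph{Univalence in locally cartesian closed $\infty$-categories}, Forum Math. \textbf{29} (2017).

\bibitem[Hen16]{He} S.~Henry, \emph{Algebraic models of homotopy types and the homotopy hypothesis}, 2016, arXiv:1609.04622.

\bibitem[Hov99]{Ho} M.~Hovey, \emph{Model categories}, American Mathematical Society, 1999.

\bibitem[Kap17]{Ka} K.~Kapulkin, \emph{Locally cartesian closed quasi-categories from type theory}, J. Topol. \textbf{10} (2017).

\bibitem[KL18]{KL} K.~Kapulkin and P.~L.~Lumsdaine, \emph{The homotopy theory of type theories}, Adv. Math. \textbf{337} (2018).

\bibitem[KS19]{KS} K.~Kapulkin and K.~Szumi{\l}o, \emph{Internal languages of finitely complete $(\infty,1)$-categories}, Selecta Math. \textbf{25} (2019), arXiv:1709.09519.

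\bibitem[LW15]{LW} P.~L.~Lumsdaine and M.~A.~Warren, \emph{The local universes model: an overlooked coherence construction for dependent type theories}, ACM Trans. Comput. Log. \textbf{16} (2015).

\bibitem[Lur09]{Lu} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[MRV14]{MRV} M.~Makkai, J.~Rosick\'y and L.~Vok\v r\'inek, \emph{On a fat small object argument}, Adv. Math. \textbf{254} (2014).

\bibitem[Mar26]{Ma} Y.~Maruyama, \emph{Homotopy type theory and elementary $\infty$-toposes: proof of the internal language conjecture}, 2026, arXiv:2612.00624.

\bibitem[NU25]{NU} H.~K.~Nguyen and T.~Uemura, \emph{$\infty$-type theories}, Higher Structures \textbf{9} (2025), no.~1, 179--226.

\bibitem[Pet26]{Pe} M.~Petrowitsch, \emph{Homotopy type theory as the internal language of elementary $\infty$-toposes}, 2026, arXiv:2612.10708.

\bibitem[Rez98]{Re} C.~Rezk, \emph{Fibrations and homotopy colimits of simplicial sheaves}, 1998, arXiv:math/9811038.

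\bibitem[Shu15]{Sh} M.~Shulman, \emph{Univalence for inverse diagrams and homotopy canonicity}, Math. Structures Comput. Sci. \textbf{25} (2015).

\bibitem[Uem23]{Ue} T.~Uemura, \emph{A general framework for the semantics of type theory}, Math. Structures Comput. Sci. \textbf{33} (2023).

\bibitem[Wra74]{Wr} G.~Wraith, \emph{Artin glueing}, J. Pure Appl. Algebra \textbf{4} (1974).

\end{thebibliography}

\end{document}
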